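# An Asymptotic MDS Bound for Vector Solutions of Combination Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers vector solutions of the combination network $\mathcal N_{h,r,h}$, or equivalently, additive MDS codes of length $r$ and dimension $h$. Reed–Solomon codes solve this network over every field of size at least $r-1$. Etzion and Wachter-Zeh conjectured that vector solutions never outperform the optimal scalar linear solution. The classical bounds for an alphabet of size $Q$ are only $r\le Q+h-1$ and $r\le 2Q-2$. We prove the conjecture asymptotically in large characteristic, for low and for high rates. For every $\eta>0$, if the characteristic is large enough and $h\le r/10$ or $h\ge 9r/10$, then $r\le(1+\eta)Q$, whatever the length of the vectors. For all rates we obtain $r\le(1.8+\eta)Q$. In every characteristic we obtain $r\le 1.99Q$ for large $Q$. The proofs show by counting that a longer code has exponentially many approximate symmetries, that these symmetries lie in a group, and that this group is too small to hold them.

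## I. Introduction

Network coding allows the nodes of a network to forward functions of their received packets [1]. For multicast networks, linear functions over a sufficiently large field are enough [2]. The size of the alphabet governs the cost of the computations at the nodes, and hence it should be as small as possible. In a *scalar linear solution* the packets are elements of a field. In a *vector solution* [3] they are vectors, and the coding coefficients are matrices. We denote by $q_s$ the smallest field size of a scalar linear solution, and by $Q$ the number of possible packets in a vector solution.

Etzion and Wachter-Zeh [4] showed that $Q$ can be much smaller than $q_s$. Their networks are combination networks to which parallel links and direct links were added. Further gaps were found for sub-networks of combination networks [5] and for generalized combination networks [6]. For the unmodified network $\mathcal N_{h,r,h}$, with $h$ messages and $r$ middle nodes, the opposite is expected. It is conjectured in [4, Section IX, Problem 2] that vector solutions have no advantage there.

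The scalar linear solutions of $\mathcal N_{h,r,h}$ are the linear MDS codes of length $r$ and dimension $h$ [7], and its vector solutions are the *additive* MDS codes. We always assume that $2\le h\le r-2$. Reed–Solomon codes and the prime number theorem give $q_s\le(1+o(1))r$. In the other direction, Bush's bound [8] and its dual give
$$r\le Q+h-1,\qquad r\le 2Q-2. \tag{1}$$
When $h$ is proportional to $r$, this leaves room for a gain by a constant factor.

Much more is known for linear codes, whose maximum length is the subject of the MDS conjecture (see [9]). Ball proved that conjecture for prime fields [10]. Recently, Chen and Huang proved it in even characteristic [11], and Fan proved it in odd characteristic for a range of dimensions linear in the field size [12]. These results concern codes which are linear over their alphabet. For additive codes, there are results for small alphabets [13], for codes with linear projections [14], and for large pseudo-arcs with a Desarguesian projection [15]. The bound on the gap for $\mathcal N_{h,r,h}$ in [5] rests on a bound of type (1). To our knowledge, no improvement of (1) by a constant factor was known for general additive codes.

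This paper has two main results.

1. For every $\eta>0$ there is a $p_0$ with the following property. Consider a vector solution of $\mathcal N_{h,r,h}$ over a field of characteristic at least $p_0$, with vectors of any length. If $h\le r/10$ or $h\ge 9r/10$, then $r\le(1+\eta)Q$. For every $h$, we have $r\le(1.8+\eta)Q$ (Theorem 1 and Corollary 1).
2. In every characteristic, a vector solution with sufficiently large $Q$ satisfies $r\le1.99Q$ (Theorem 2).

The first bound is asymptotically attained by Reed–Solomon codes, and thus the conjecture of [4] holds asymptotically in this range. We do not prove the exact conjecture. For the middle rates, and in small characteristic, we obtain only the stated constant factors.

The idea is as follows. An MDS code has $\binom rh$ information sets. For each one, we write the code in systematic form and keep a small random sample of the redundancy columns. Up to a few rows, only about $\binom Qh$ matrices can arise. If $r>(1+\eta)Q$, then exponentially many information sets yield the same matrix. Every such coincidence gives a linear map which preserves most of the code. These maps lie in a group, and we show that the order of this group is too small.

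Several tools come from earlier work. We count codes with the algorithm of Kleitman and Winston [16]. Container methods were applied to arcs of points in [17]–[20], and Lemma 2 is a second-moment estimate in the spirit of the incidence bounds in [19]. We replace an almost invariant set by an invariant one with a majority rule, as in [21]. We also use Maróti's bound on primitive groups [22].

The rest of this paper is organized as follows. Section II gives the definitions. Section III considers codes of dimension four. Section IV compares two codes which have a common part. Section V bounds the groups which almost preserve a code. Section VI proves the main results, and Section VII lists problems for future research.

## II. Preliminaries

### A. Notation

A vector solution over a field of characteristic $p$ is also a vector solution over $\mathbb F_p$ with the same alphabet. Hence, we work over $\mathbb F_p$ and write $Q=p^t$. The span of a collection of subspaces is denoted by $\langle\cdot\rangle$, and logarithms are natural. We put
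$$\gamma=\frac1p+\frac2{\sqrt Q},\qquad m=\lceil Q^{0.4}\rceil .$$
A constant $0<\eta<1$ is fixed, and $Q$ is assumed to be large. Unless stated otherwise, asymptotic notation refers to $Q\to\infty$. It may depend on $\eta$, and it is uniform in all other parameters. Note that $t^2\log p=O(\log^2Q)$.

### B. Combination Networks and Arcs

The network $\mathcal N_{h,r,h}$ has a source with $h$ messages and one edge from the source to each of $r$ middle nodes. Every set of $h$ middle nodes is connected to a receiver which demands all the messages. In a vector solution, each middle node obtains the product of a $t\times ht$ matrix with the message vector. The row spaces of these matrices form the following object, also known as a pseudo-arc.

An *arc of rank $h$* is a set $S$ of at least $h$ subspaces of dimension $t$, called *blocks*, in a space $V$ of dimension $ht$, such that any $h$ blocks span $V$. Thus, $\mathcal N_{h,r,h}$ has a vector solution with alphabet $\mathbb F_p^t$ if and only if there is an arc of rank $h$ and size $r$.

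The span of two blocks is a *secant*. If $h\ge4$, then any four blocks are independent, and therefore a vector which lies in no block lies in at most one secant.

**Lemma 1.** *Let $S$ be an arc of rank at least four, and let $Z\notin S$ be a $t$-dimensional subspace. Then at most $\gamma Q$ vectors of $Z$ lie in blocks of $S$.*

*Proof.* For $y\in S$ let $c_y=|Z\cap y|-1\le Q/p$, and let $c=\sum c_y$. The sums of two nonzero vectors of $Z$ taken from two different blocks are all distinct. Hence, $\sum_{\{y,y'\}}c_yc_{y'}\le Q$, and $c^2\le cQ/p+2Q$. It follows that $1+c\le1+Q/p+\sqrt{2Q}\le\gamma Q$. ∎

### C. Projections and Duality

Let $S$ have rank $h$ and size $r$. For $E\subset S$ with $|E|\le h-2$, the images of the other blocks in $V/\langle E\rangle$ form an arc $S/E$ of rank $h-|E|$.

If $|A|=h-2$, then the $r-h+2$ blocks of $S/A$ pairwise intersect trivially. Hence, exactly $\delta(Q-1)$ vectors of $V/\langle A\rangle$ lie in none of them, where
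$$\delta=Q-1-(r-h)\ge0$$
is the *deficiency* of $S$. Projections do not change the deficiency. We say that $x\in V$ is *covered at $A$* if $x\in\langle A,y\rangle$ for some $y\in S\setminus A$.

Let $R$ be the space of all tuples $(z_y)_{y\in S}$ with $z_y\in y$ and $\sum z_y=0$. It has dimension $(r-h)t$. For $y\in S$, let $y^*$ be the space of linear functionals on $R$ which depend only on $z_y$. A tuple which vanishes on $r-h$ blocks is zero. Therefore, the spaces $y^*$ form an arc $S^\perp$ of rank $r-h$, the *dual arc*. In particular, $h\le Q-1$.

We also need this in coordinates. Fix a basis in each block. Let $B\subset S$ consist of $h$ blocks, and let $U=S\setminus B$. Let $M$ be the $ht\times(r-h)t$ matrix whose columns express the basis vectors of $U$ in terms of those of $B$. The components $z_u$, $u\in U$, are free coordinates on $R$. In these coordinates, the blocks $u^*$ are the coordinate subspaces of $\mathbb F_p^{(r-h)t}$. For $b\in B$, the block $b^*$ is spanned by the $t$ rows of $M$ which belong to $b$. Deleting the rows of a set $E\subset B$ gives the matrix of $S/E$.

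## III. Arcs of Rank Four

### A. Light Vectors

Let $X$ be an arc of rank four with $N=aQ+4$ blocks, where $\eta\le a<1$. Let $F(x)$ be the number of pairs $A\subset X$ at which $x$ is covered. We call $x$ *light* if $F(x)\le N^2/\log Q$. Define the decreasing function
$$K(a)=\frac{2(1-a)(3-2a)}{a^3}.$$

**Lemma 2.** *There are at most $(K(a)+o(1))Q^2$ light vectors.*

*Proof.* Let $x$ be a uniformly random vector, and let $f_A$ indicate that $x$ is covered at $A$. Then $\mathbb E f_A=(1+(N-2)(Q-1))/Q^2=a+o(1)$. If $A$ and $A'$ are disjoint, then $f_A$ and $f_{A'}$ are independent.

Now let $A=\{y_1,y_2\}$ and $A'=\{y_1,y_3\}$. Take a fourth block $y_4$ and write $x=x_1+\dots+x_4$ with $x_i\in y_i$. Then $f_A$ depends only on $(x_3,x_4)$, and $f_{A'}$ depends only on $(x_2,x_4)$. Given $x_4$, they are independent. Their conditional mean is $1$ if $x_4=0$, and it is $(N-3)/Q$ otherwise. Their covariance is therefore
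$$\frac1Q\Big(1-\frac1Q\Big)\Big(1-\frac{N-3}Q\Big)^2 .$$
Each pair meets $2(N-2)$ other pairs, and hence
$$\operatorname{Var}F=\binom N2\big(a(1-a)+2a(1-a)^2+o(1)\big).$$
We have $\mathbb EF=(a+o(1))\binom N2$ and $\binom N2=(a^2/2+o(1))Q^2$. There are $Q^4$ vectors, and the claim follows from Chebyshev's inequality. ∎

**Lemma 3.** *Let $U$ be a uniformly random set of $m$ blocks of $X$. With probability $1-o(1/Q)$, every vector which is not light and lies in no block is in the span of three blocks of $U$.*

*Proof.* Fix such a vector $x$. Call a triple of blocks an *edge* if its span contains $x$ and none of its three secants does. At least $F(x)/3$ triples span $x$. Since $x$ is in at most one secant, at most $N$ of them are not edges. Thus, there are at least $N^2/(4\log Q)$ edges. A pair $A$ is in at most one edge, because the blocks of $X/A$ pairwise intersect trivially.

Draw three lists, each of $s=\lfloor Q^{0.35}/3\rfloor$ independent uniform blocks. Let $T$ count the choices of one position in each list which form an edge. A given choice does so with probability $\theta\ge1/(N\log Q)$. At most $3s^5$ ordered pairs of distinct choices have a position in common, and each such pair gives two edges with probability at most $\theta/N$. Hence,
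$$\frac{\operatorname{Var}T}{(\mathbb ET)^2}\le\frac1{s^3\theta}+\frac3{s\theta N}=o(1),$$
and $T>0$ with probability at least $1/2$.

The set $U$ can be generated so that it contains $\lfloor Q^{0.05}\rfloor$ independent repetitions of this experiment. A union bound over $x$ gives a failure probability of at most $Q^42^{-\lfloor Q^{0.05}\rfloor}$. ∎

### B. Counting Arcs in a Small Family

**Lemma 4.** *Let $C\ge2$ be a constant, and let $\mathcal Z$ be a family of at most $CQ$ subspaces of dimension $t$ in $\mathbb F_p^{4t}$. Let $\sqrt Q+1\le s\le Q$. Then $\mathcal Z$ contains at most $\exp(o(Q))\binom Qs$ arcs of size $s$. Here $o(Q)$ refers to $p\to\infty$, uniformly in $t$ and $s$.*

*Proof.* Put $j=\lceil\sqrt Q\rceil$ and $\xi=\sqrt\gamma=o(1)$. First choose $j$ blocks of the arc. They form an arc $J$, and there are $\exp(o(Q))$ choices for it.

Define a graph on those $Z\in\mathcal Z\setminus J$ for which $J\cup\{Z\}$ is an arc. Join $Z$ and $Z'$ if $J\cup\{Z,Z'\}$ is not an arc. The remaining blocks of our arc form an independent set.

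For a pair $A\subset J$, let $c_A(Z,Z')$ be the number of nonzero vectors common to the images of the vertices $Z$ and $Z'$ modulo $\langle A\rangle$. It is zero for distinct non-adjacent vertices. We claim that for distinct vertices and a uniformly random $A$,
$$\mathbb E\,c_A(Z,Z')\le\gamma Q. \tag{2}$$
Indeed, $c_A(Z,Z')$ counts the nonzero $z\in Z'$ which lie in $\langle Z,A\rangle$. At most $Q/p$ vectors of $Z'$ lie in $Z$. Any other $z$ has a nonzero image in the space of the rank three arc $(J\cup\{Z\})/Z$. If this image lies in a block, then it is in the span of $j-1$ pairs. Otherwise, the pairs which span it are disjoint. In both cases it is in the span of $A$ with probability at most $2/j$, and (2) follows.

Let $\mathcal K$ be a set of more than $(1+\xi)(Q+1)$ vertices. The quotient by $\langle A\rangle$ has $Q^2-1$ nonzero vectors, so the Cauchy–Schwarz inequality gives
$$\sum_{\substack{Z,Z'\in\mathcal K\\ Z\ne Z'}}c_A(Z,Z')\ge|\mathcal K|^2\,\frac{Q-1}{Q+1}-|\mathcal K|(Q-1)\ge\frac\xi3|\mathcal K|^2 .$$
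By (2), some vertex of $\mathcal K$ has at least $\beta|\mathcal K|$ neighbors in $\mathcal K$, where $\beta=1/(3\xi Q)$.

We now apply the algorithm of [16] to an independent set $I$. Start with the set $\mathcal K$ of all vertices. While $|\mathcal K|>(1+\xi)(Q+1)$, take a vertex of maximum degree in $\mathcal K$, breaking ties by a fixed order. If it is not in $I$, delete it. If it is in $I$, record it and delete it together with its neighbors.

At most $1+\beta^{-1}\log C=o(Q)$ vertices are recorded, so there are $\exp(o(Q))$ possible recorded sets. The recorded set determines the final $\mathcal K$, which contains all the unrecorded vertices of $I$. These $s-o(Q)$ vertices are chosen among at most $(1+o(1))Q$, which can be done in at most $\exp(o(Q))\binom Qs$ ways. ∎

## IV. Arcs With a Common Part

In this section we show first that a small random part of an arc determines most of it. We then show that two long arcs of the same size cannot be at an intermediate distance.

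### A. Windows

Let $S$ be an arc of rank $h\ge4$ and size $r$, with $r-h=aQ$ and $a\ge\eta$. A *window* of $S$ is a sequence
$$Y=(b_1,\dots,b_h;\,u_1,\dots,u_m)$$
of distinct blocks. We also regard $Y$ as an arc, and we write $B=\{b_1,\dots,b_h\}$.

For $4\le i\le h$, let $\pi_i$ be the projection of $V=b_1\oplus\dots\oplus b_h$ onto $b_1\oplus b_2\oplus b_3\oplus b_i$. The nonzero images of the blocks form the arc
$$X_i=S/(B\setminus\{b_1,b_2,b_3,b_i\}),$$
which has rank four and size $aQ+4$. The window is *regular* if the following conditions hold.

- **(R1)** For every $i$, each vector in the space of $X_i$ is light, or lies in a block of $X_i$, or is in the span of three of the blocks $\pi_iu_1,\dots,\pi_iu_m$.
- **(R2)** At most $Q^2/\sqrt{\log Q}$ light vectors of $X_4$ are covered at $\{b_1,b_2\}$.

A block $Z\in S\setminus B$ is *doubtful* if, for some $i\ge5$, the secant $\langle\pi_iZ,b_i\rangle$ contains at least $(1-\gamma)Q$ light vectors which lie in no block of $X_i$.

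**Lemma 5.** *A uniformly random window is regular with probability $1-o(1)$. The expected number of its doubtful blocks is at most*
$$\frac{(2K(a)+o(1))\,h}{a(1-\gamma)} .$$

*Proof.* Fix $i$ and condition on the set $B\setminus\{b_1,b_2,b_3,b_i\}$. This fixes the quotient arc $X_i$. The other blocks of the window form a uniformly random sequence of distinct blocks of $X_i$.

Condition (R1) follows from Lemma 3 and a union bound over the fewer than $Q$ values of $i$. A light vector is covered at a random pair with probability $O(1/\log Q)$. Thus, (R2) follows from Lemma 2 and Markov's inequality.

A vector which lies in no block is in at most one secant. Hence, it is in a secant through $b_i$ with probability at most $2/(aQ)$. By Lemma 2, the expected number of such light vectors is at most $(2K(a)+o(1))Q/a$. Each block which is doubtful because of $i$ accounts for at least $(1-\gamma)Q$ of them, and different blocks account for different vectors. Summing over $i$ completes the proof. ∎

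In the next lemma, the maps $\pi_i$ with $b_i\notin E$ are also regarded as maps on $V/\langle E\rangle$.

**Lemma 6.** *Let $Y$ be a regular window with $D$ doubtful blocks. Let $E\subset\{b_5,\dots,b_h\}$, and let $S'$ be any arc in $V/\langle E\rangle$ which contains $Y/E$.*

*(a) Let $Z'\in S'\setminus(Y/E)$, and let $Z\in S\setminus B$ be a block which is not doubtful. If $\pi_4Z'=\pi_4Z$, then $Z'$ is the image of $Z$.*

*(b) $|S'\setminus(S/E)|\le D+\delta/(1-\gamma)+o(Q)$.*

*Proof.* Let $Z'\in S'\setminus(Y/E)$ and $b_i\notin E$. The projection of $S'$ by $\pi_i$ is an arc. Hence, no nonzero vector of $\pi_iZ'$ is in the span of three of the blocks $\pi_iu_j$. By (R1),
$$\text{every vector of }\pi_iZ'\text{ which lies in no block of }X_i\text{ is light.} \tag{3}$$

(a) Both $Z'$ and the image of $Z$ are graphs of linear maps defined on $b_1$. These maps have the same components in $b_2$, $b_3$ and $b_4$. Suppose that their components in $b_i$ differ for some $i\ge5$. Then they differ on at least $Q-Q/p$ vectors. The corresponding vectors of $\pi_iZ'$ have the form $z+w$, with nonzero $z\in\pi_iZ$ and nonzero $w\in b_i$. They lie in no block of $X_i$, and by (3) they are light. Thus, $Z$ is doubtful, a contradiction.

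(b) Distinct blocks of $S'\setminus(Y/E)$ have distinct images under $\pi_4$, and these differ from the images of the blocks of $Y$. By (a), at most $D$ blocks $Z'\in S'\setminus(S/E)$ satisfy $\pi_4Z'\in X_4$.

For each of the other blocks $Z'\in S'\setminus(S/E)$, the subspace $\pi_4Z'$ contains at least $(1-\gamma)Q$ nonzero light vectors, by Lemma 1 and (3). Since $S'$ is an arc, all these vectors, for all these blocks, are distinct modulo $\langle b_1,b_2\rangle$. Therefore, at most $\delta(Q-1)$ of them are not covered at $\{b_1,b_2\}$ in $X_4$. By (R2), only $o(Q^2)$ of them are covered, and (b) follows. ∎

### B. A Gap in the Possible Distances

**Lemma 7.** *Let $S$ and $S'$ be arcs of rank $h\ge4$ and size $r$ in the same space. If $v=|S'\setminus S|<r-h$, then*
$$(1-\gamma)\,v\left(1-\frac h{r-v}-\frac{v+2}{r-h-v}\right)\le\delta .$$

*Proof.* Let $I=S\cap S'$ and $\rho=r-h-v$. Let $A$ be a uniformly random set of $h-2$ blocks of $I$. Covering refers to the arc $S$. Let $x$ be a vector which lies in a block of $S'\setminus I$ and in no block of $S$. We first show that
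$$\Pr[x\text{ is covered at }A]\le\frac h{r-v}+\frac{v+2}\rho . \tag{4}$$

Suppose that $x\in\langle A,y\rangle$ with $y\in S\setminus A$. Since $S'$ is an arc, $x\notin\langle A\rangle$ and $y\notin I$. In particular, $y$ is unique. Let $A'$ be the set of blocks of $A$ in which $x$ has a nonzero component, with respect to the independent blocks $A\cup\{y\}$. Then $A'$ is nonempty. If $x$ is not covered, put $A'=\emptyset$. Let $w=|A'|/(h-2)$, and let $(c,c')$ be a uniformly random ordered pair of distinct blocks of $A$.

Condition on $A\setminus\{c\}$. For each $y\in S\setminus I$, at most one value of $c$ gives $x\in\langle A,y\rangle$ with $c\in A'$. This is seen in the rank two projection from $(A\setminus\{c\})\cup\{y\}$. Hence,
$$\mathbb Ew=\Pr[c\in A']\le v/\rho .$$

Next, condition on $A_0=A\setminus\{c,c'\}$. If $c\in A'$ and $c'\notin A'$, then the image of $x$ lies in no block of $S/A_0$, and it lies in the secant of $c$ and $y$. This secant is unique and $y\notin I$, so $c$ is determined. Hence,
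$$\mathbb E[w(1-w)]\le\Pr[c\in A',\ c'\notin A']\le1/\rho .$$

Finally, if $0<w\le1/2$, then $x$ is a sum of nonzero vectors from at most $h/2$ blocks of $S$. There is at most one such expression. Thus, $A$ has to contain a fixed block of $I$, which has probability at most $h/(r-v)$. For $w\ge1/2$ we have $1\le w+2w(1-w)$, and (4) follows.

By Lemma 1, there are at least $(1-\gamma)Qv$ vectors $x$ as above. For every $A$ they are distinct modulo $\langle A\rangle$, because $S'$ is an arc. Therefore, at most $\delta Q$ of them are not covered at $A$. Averaging over $A$ and using (4) gives the claim. ∎

## V. Groups Which Almost Preserve an Arc

We use the following theorem of Maróti [22]: *a primitive permutation group of degree $d$ which does not contain the alternating group $A_d$ has order less than $50\,d^{\sqrt d}$.*

**Lemma 8.** *Let $S$ be an arc of rank $h$ and size $r$, where $4\le h\le r-2$. Let $G$ be a subgroup of $GL(V)$ such that $|gS\setminus S|\le v$ for all $g\in G$. If $r-2v\ge3h/2$, then*
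$$\log|G|\le(h+2v)\frac{\log p}{p-1}+o(Q).$$

*Proof.* Let $\Omega$ be the set of subspaces which belong to $gS$ for more than half of the elements $g\in G$. This set is $G$-invariant. Averaging over $g$ shows that $|\Omega\setminus S|\le2v$ and $|S\setminus\Omega|\le2v$. Thus, $|\Omega|\le4Q$, and the arc $S_0=S\cap\Omega$ has at least $3h/2$ blocks. Put $L=Q^{0.1}$.

*Step 1: Subgroups with short orbits.* Let $H\le G$ have orbits of size at most $L$ on $\Omega$. Each orbit spans an $H$-submodule of $V$ of dimension at most $Lt$.

Let $T$ be a composition factor of the $H$-module $V$. The orbits of any $h$ blocks of $S_0$ span $V$, so $T$ is a composition factor of the span of one of these orbits. Consequently, for a random block of $S_0$, the span of its orbit has the factor $T$ with probability at least $1-h/|S_0|\ge1/3$.

The module $V$ has at most $ht$ composition factors. By a union bound, there are $O(\log Q)$ orbits whose span $W$ has all of them as composition factors. Let $P$ be the kernel of the action of $H$ on $W$. It acts trivially on every composition factor of $V$. Hence, its elements are unipotent, and $P$ is a $p$-group. Moreover,
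$$\log[H:P]\le(\dim W)^2\log p=O(L^2\log^4Q). \tag{5}$$

Choose a union $\Omega'$ of orbits of $H$ which contains between $h+1$ and $h+L$ blocks of $S_0$. Then $|\Omega'|\le h+L+2v$. A $p$-group of permutations of $\Omega'$ has order at most $p^{|\Omega'|/(p-1)}$. A linear map which fixes $h+1$ blocks of an arc is determined by its restriction to one of them, since this block projects isomorphically onto each of the other $h$. Thus, at most $p^{t^2}$ elements of $P$ act trivially on $\Omega'$. Together with (5), this gives
$$\log|H|\le(h+2v)\frac{\log p}{p-1}+o(Q). \tag{6}$$

*Step 2: Shortening the orbits.* Start with any subgroup of $G$, and repeat the following while there is an orbit $O$ with $|O|>L$. Choose an invariant partition of $O$ with the least possible number $d\ge2$ of cells. The action on the cells is primitive. Replace the group by the kernel of this action.

Any later orbit which meets $O$ lies in one cell, so its size is at most $|O|/2$. Hence, the sizes of all the treated orbits sum to $O(Q\log Q)$. Each of these sizes exceeds $L$. Therefore, the number of steps is $O(Q^{0.9}\log Q)$, and their degrees $d_i$ satisfy
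$$\sum_i\sqrt{d_i}=O(Q^{0.95}\log Q). \tag{7}$$

*Step 3: A Sylow subgroup.* Choose $\ell\in\{2,3\}$ with $\ell\ne p$. Apply Step 2 to a Sylow $\ell$-subgroup $G_\ell$ of $G$. Each step has index $\ell$. For the final subgroup, the $p$-group $P$ of Step 1 is trivial. By (5), $\log|G_\ell|=O(Q^{0.9}\log Q)$.

*Step 4: The whole group.* Apply Step 2 to $G$, and let $H$ be the final subgroup. The index $[G:H]$ is the product of the orders of the primitive groups which occur. By Maróti's theorem and (7), those which do not contain $A_{d_i}$ contribute $O(Q^{0.95}\log^2Q)$ to $\log[G:H]$.

The order of $A_d$ is divisible by $12^{\lfloor d/4\rfloor}$. Hence, for the remaining steps, $\sum\lfloor d_i/4\rfloor\le\log_\ell|G_\ell|$. Their degrees sum to $O(Q^{0.9}\log Q)$, and they contribute at most $\sum d_i\log d_i=O(Q^{0.9}\log^2Q)$. Thus, $\log[G:H]=o(Q)$, and the lemma follows from (6). ∎

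## VI. Upper Bounds for Vector Solutions

### A. From Coincidences to Symmetries

Let $S$ be an arc of rank $h\ge\eta Q$ and size $r$, with $r-h=aQ$ and $a\ge\eta$. Fix a basis in each block.

For a window $Y$, the dual arc $Y^\perp$ has rank $m$. As in Section II-C, it lies in $\mathbb F_p^{mt}$. It consists of the coordinate subspaces $u_j^*$ and of the subspaces $b_1^*,\dots,b_h^*$, which we call the *rows* of $Y$. The sequence
$$Y^*=(u_1^*,\dots,u_m^*;\,b_1^*,\dots,b_m^*)$$
is a window of $Y^\perp$. The list $(b_1^*,\dots,b_m^*)$ is the *corner* of $Y$. There are at most $p^{m^2t^2}=\exp(o(Q))$ corners.

We call $Y$ *good* if the following conditions hold.

- Both $Y$ and $Y^*$ are regular.
- The number of doubtful blocks for $Y$ is at most twice the bound of Lemma 5.
- At most $\sqrt Q$ rows are doubtful for $Y^*$.

Given the underlying set of a uniformly random $Y$, the window $Y^*$ is uniformly random in $Y^\perp$. The size of $Y^\perp$ exceeds its rank by $h\ge\eta Q$, so Lemma 5 applies to it. The expected number of doubtful rows is $O(m)=o(\sqrt Q)$. By Markov's inequality, at least a third of all windows are good.

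**Lemma 9.** *Let $e$ be an integer, and let $\mathcal R$ be a family of sets of subspaces of $\mathbb F_p^{mt}$. Suppose that every good window has a set $E\subset\{b_{m+1},\dots,b_h\}$ of size $e$ such that $\{b^*:b\in B\setminus E\}\in\mathcal R$. Then there is a projection $\bar S=S/E$, with $|E|=e$, for which at least*
$$\frac{\binom rh}{3\binom re|\mathcal R|}$$
*invertible linear maps $g$ of $V/\langle E\rangle$ satisfy*
$$|g\bar S\setminus\bar S|\le\frac{\delta+4K(a)h/a}{1-\gamma}+o(Q). \tag{8}$$

*Proof.* At least $\binom rh/3$ sets $B$ occur in a good window. For each of them, choose one good window and a set $E$ as in the assumption. By the pigeonhole principle, at least the stated number of these windows have the same set $E$ and the same member of $\mathcal R$. Let $Y_0$ be one of them, with first part $B_0$.

Let $Y$ be any of these windows. The matrices of $Y/E$ and $Y_0/E$ agree up to a permutation of the groups of $t$ rows and an invertible change of basis within each group. Hence, there is an invertible linear map $g$ which takes $Y/E$ onto $Y_0/E$, and the blocks of $B\setminus E$ onto those of $B_0\setminus E$. Different sets $B$ give different maps.

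The arc $g\bar S$ contains $Y_0/E$. Thus, (8) follows from Lemma 6(b), applied to $Y_0$. ∎

### B. Large Characteristic

**Theorem 1.** *For every $\eta>0$ there is a $p_0$ with the following property. If $p\ge p_0$, $t\ge1$ and $2\le h\le Q/10$, then every arc of rank $h$ has size $r\le(1+\eta)Q$.*

*Proof.* We may assume that $\eta<0.1$. In this proof, asymptotic notation refers to $p\to\infty$, so that $\gamma=o(1)$. Suppose that $S$ has size $r>(1+\eta)Q$. Then $h>\eta Q$ by (1). Also, $a>0.9$ and $\delta<0.1Q$.

*Counting the sets of rows.* Fix the corner of some good window. Let $\pi$ be the projection of $\mathbb F_p^{mt}$ onto its first $4t$ coordinates. Let $\mathcal P$ be the set of vectors of $\mathbb F_p^{4t}$ which are not in the span of three of the blocks $\pi b_1^*,\dots,\pi b_m^*$. It depends only on the corner. By (R1) for $Y^*$ and Lemma 2, $|\mathcal P|=O(Q^2)$.

Construct a family $\mathcal Z$ greedily. As long as possible, add a $t$-dimensional subspace whose nonzero vectors all lie in $\mathcal P$, and at least half of whose nonzero vectors lie in no earlier member. Then $|\mathcal Z|=O(Q)$.

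Consider any good window with this corner, and let $X$ be the rank four arc obtained from its dual by $\pi$. For $i>m$, all the nonzero vectors of $\pi b_i^*$ lie in $\mathcal P$. If $\pi b_i^*\notin\mathcal Z$, then more than half of them lie in members of $\mathcal Z$, and these members are not blocks of $X$. By Lemma 1, each such member contains at most $\gamma Q$ vectors from blocks of $X$. Therefore, $\pi b_i^*\notin\mathcal Z$ for at most $2\gamma Q|\mathcal Z|/(Q-1)=o(Q)$ indices $i>m$.

We can thus fix $e=o(Q)$ such that each good window has a set $E\subset\{b_{m+1},\dots,b_h\}$ of size $e$ which accounts for all these indices and for all doubtful rows with $i>m$. The other $h-m-e$ rows with $i>m$ project onto an arc contained in $\mathcal Z$. By Lemma 6(a), applied to the dual windows, these rows are determined by their projections and the corner. By Lemma 4, the resulting family $\mathcal R$ satisfies
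$$|\mathcal R|\le\exp(o(Q))\binom Q{h-m-e}\le\exp(o(Q))\binom Qh .$$

We have $\binom re=\exp(o(Q))$ and $\binom rh/\binom Qh\ge(r/Q)^h$. Also, $K(0.9)<0.33$, so the right side of (8) is less than $0.25Q$. Lemma 9 therefore gives a projection $\bar S$ and at least
$$(1+\eta)^{\eta Q}\exp(-o(Q)) \tag{9}$$
maps $g$ with $|g\bar S\setminus\bar S|\le0.25Q$.

*The maps lie in a group.* The arc $\bar S$ has rank at most $0.1Q$ and size at least $Q$, and its size exceeds its rank by more than $0.9Q$. The function
$$x\left(1-\frac{0.1}{1-x}-\frac x{0.9-x}\right)$$
is concave on $[0.15,0.3]$ and exceeds $0.102$ at both endpoints. Since $\delta<0.1Q$, Lemma 7 shows that $|g\bar S\setminus\bar S|$ never lies in $[0.15Q,0.3Q]$. By the triangle inequality, the finite set
$$G=\{g\in GL(V/\langle E\rangle):|g\bar S\setminus\bar S|\le0.15Q\}$$
is closed under products, and hence it is a group. It contains all the maps counted in (9).

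On the other hand, Lemma 8 gives
$$\log|G|\le0.4Q\,\frac{\log p}{p-1}+o(Q)=o(Q),$$
which contradicts (9). ∎

**Corollary 1.** *For every $\eta>0$ there is a $p_0$ with the following property. Let $2\le h\le r-2$, and suppose that $\mathcal N_{h,r,h}$ has a vector solution with alphabet size $Q$ over a field of characteristic at least $p_0$. Then $r\le(1.8+\eta)Q$. If $h\le r/10$ or $h\ge9r/10$, then $r\le(1+\eta)Q$.*

*Proof.* By duality we may assume that $h\le r/2$. Apply Theorem 1 with $\eta/4$. If $h\le Q/10$, we are done. Otherwise, project the arc to rank $\lfloor Q/10\rfloor$. The theorem then gives
$$r-h\le(0.9+\eta/4)Q+1\le(0.9+\eta/2)Q .$$
Finally, $r\le2(r-h)$, and if $h\le r/10$ then $r\le\frac{10}9(r-h)$. ∎

Since $q_s\le(1+o(1))r$, every vector solution at these low and high rates has $Q\ge(1-o(1))q_s$ as its characteristic grows.

### C. Arbitrary Characteristic

**Theorem 2.** *There is a $Q_0$ with the following property. Let $2\le h\le r-2$. If $\mathcal N_{h,r,h}$ has a vector solution over any finite field with alphabet size $Q\ge Q_0$, then $r\le1.99Q$.*

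*Proof.* Suppose that $S$ is an arc with $r>1.99Q$. Then $h$ and $r-h$ both lie between $0.99Q$ and $Q$, and $\delta<0.01Q$. We take $\eta=1/2$. Note that $1-\gamma\ge1/2-o(1)$.

For each corner which occurs in a good window, fix one good window $Y_0$ with this corner. If $Y$ has the same corner, then $Y^\perp$ contains the window $Y_0^*$. The deficiency of $Y_0^\perp$ is $Q-1-h<0.01Q$. By Lemma 6(b), all but at most $e=\lfloor0.021Q\rfloor$ rows of $Y$ are rows of $Y_0$. Hence, Lemma 9 applies with $|\mathcal R|\le\exp(o(Q))\binom he$.

The standard entropy estimates give
$$\binom rh\ge2^{1.98Q-o(Q)},\qquad\binom re\le2^{0.17Q},\qquad\binom he\le2^{0.15Q}.$$
Since $K(0.99)<0.0211$, the right side of (8) is less than $0.2Q$. We obtain a projection $\bar S$ and at least $2^{1.66Q-o(Q)}$ maps $g$ with $|g\bar S\setminus\bar S|\le0.2Q$.

The rank of $\bar S$ is at most $Q$, and its size exceeds its rank by more than $0.99Q$. The function
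$$\frac x2\left(1-\frac1{1.99-x}-\frac x{0.99-x}\right)$$
is concave on $[0.1,0.2]$ and exceeds $0.017$ at both endpoints. By Lemma 7, $|g\bar S\setminus\bar S|$ never lies in $[0.1Q,0.2Q]$. As before, the maps with $|g\bar S\setminus\bar S|\le0.1Q$ form a group $G$, which contains all the maps above.

We have $\log p/(p-1)\le\log2$, so Lemma 8 gives $|G|\le2^{1.2Q+o(Q)}$. This is a contradiction. ∎

Together with (1) for the finitely many $Q<Q_0$, Theorem 2 yields an absolute constant $c>0$ such that $r\le(2-c)Q$ for every additive MDS code with $2\le h\le r-2$.

## VII. Conclusions and Problems for Future Research

We have shown that, in large characteristic, vector solutions of $\mathcal N_{h,r,h}$ with $h\le r/10$ or $h\ge9r/10$ need asymptotically the same alphabet as Reed–Solomon codes. This holds for every length of the vectors, and it contrasts with the large gaps in the modified networks of [4]. In every characteristic, the factor two allowed by Bush's bound cannot be approached. We did not try to optimize the constants. The following questions remain open.

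1. Does Theorem 1 hold for a fixed characteristic and $t\to\infty$? Our proof needs a large $p$ for two reasons. Distinct $t$-dimensional subspaces must have a small proportion of their vectors in common, and the $p$-group in Lemma 8 must be small.
2. Does $r\le(1+o(1))Q$ hold for the middle rates? For rates close to $1/2$, Lemma 7 no longer forces the approximate symmetries to form a group.
3. Can the term $\eta Q$ be removed? One approach is to prove that every sufficiently long additive MDS code of large dimension is equivalent to a linear code.
4. Does Theorem 2 hold for nonlinear solutions? Our proof uses that a corner can be described by $o(Q)$ bits, and we know of no such description for nonlinear codes.

## References

[1] R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, "Network information flow," *IEEE Trans. Inform. Theory*, vol. 46, pp. 1204–1216, 2000.

[2] S.-Y. R. Li, R. W. Yeung, and N. Cai, "Linear network coding," *IEEE Trans. Inform. Theory*, vol. 49, pp. 371–381, 2003.

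[3] J. B. Ebrahimi and C. Fragouli, "Algebraic algorithms for vector network coding," *IEEE Trans. Inform. Theory*, vol. 57, pp. 996–1007, 2011.

[4] T. Etzion and A. Wachter-Zeh, "Vector network coding based on subspace codes outperforms scalar linear network coding," *IEEE Trans. Inform. Theory*, vol. 64, 2018; arXiv:1512.06352.

[5] H. Cai, J. Chrisnata, T. Etzion, M. Schwartz, and A. Wachter-Zeh, "Network-coding solutions for minimal combination networks and their sub-networks," *IEEE Trans. Inform. Theory*, vol. 66, 2020; arXiv:1901.01058.

[6] H. Liu, H. Wei, S. Puchinger, A. Wachter-Zeh, and M. Schwartz, "On the gap between scalar and vector solutions of generalized combination networks," *IEEE Trans. Inform. Theory*, vol. 67, 2021; arXiv:2006.04870.

[7] S. Riis and R. Ahlswede, "Problems in network coding and error correcting codes," in *General Theory of Information Transfer and Combinatorics*, LNCS 4123, Springer, 2006, pp. 861–897.

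[8] K. A. Bush, "Orthogonal arrays of index unity," *Ann. Math. Statist.*, vol. 23, pp. 426–434, 1952.

[9] S. Ball and M. Lavrauw, "Arcs in finite projective spaces," *EMS Surv. Math. Sci.*, vol. 6, 2019; arXiv:1908.10772.

[10] S. Ball, "On sets of vectors of a finite vector space in which every subset of basis size is a basis," *J. Eur. Math. Soc.*, vol. 14, pp. 733–748, 2012.

[11] B. Chen and J. Huang, "On the MDS conjecture in even characteristic," arXiv:2610.28208, 2026.

[12] X. Fan, "A linear-in-$q$ range of dimensions for the MDS conjecture over $\mathbb F_q$ in odd characteristic," arXiv:2610.03740, 2026.

[13] S. Ball, G. Gamboa, and M. Lavrauw, "On additive MDS codes over small fields," *Adv. Math. Commun.*, vol. 17, 2023.

[14] S. Adriaensen and S. Ball, "On additive MDS codes with linear projections," *Finite Fields Appl.*, vol. 91, 102255, 2023.

[15] T. Penttila and G. Van de Voorde, "Extending pseudo-arcs in odd characteristic," *Finite Fields Appl.*, vol. 22, 2013.

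[16] D. J. Kleitman and K. J. Winston, "On the number of graphs without 4-cycles," *Discrete Math.*, vol. 41, pp. 167–172, 1982.

[17] O. Roche-Newton and A. Warren, "Arcs in $\mathbb F_q^2$," *European J. Combin.*, vol. 103, 103512, 2022.

[18] K. Bhowmick and O. Roche-Newton, "Counting arcs in $\mathbb F_q^2$," arXiv:2209.03064, 2022.

[19] Y. Chen, X. Liu, J. Nie, and J. Zeng, "Random Turán and counting results for general position sets over finite fields," arXiv:2309.07744, 2023.

[20] R. Nenadov, "The number of arcs in $\mathbb F_q^2$ of a given cardinality," arXiv:2410.21818, 2024.

[21] L. Brailovsky, D. V. Pasechnik, and C. E. Praeger, "Subsets close to invariant subsets for group actions," *Proc. Amer. Math. Soc.*, vol. 123, 1995.

[22] A. Maróti, "On the orders of primitive groups," *J. Algebra*, vol. 258, pp. 631–640, 2002.
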